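\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Pairs of solutions of nonhomogeneous critical growth elliptic problems: the optimal range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Dirichlet problem for $-\Delta_p u=\lambda|u|^{p-2}u+|u|^{p^*-2}u+h$ in any bounded domain has two solutions for every small nonzero $h\in W^{-1,p'}$, whenever $1<p<N$ and $\lambda\ge0$. No dimensional or nonresonance condition is needed. The same holds for $\lambda<0$ if $N<p^2+p$. In the only remaining case, $\lambda<0$ and $N\ge p^2+p$, the statement is false in every smooth star-shaped domain. The existence result follows from a general multiplicity theorem, which we also apply to the fractional $p$-Laplacian for all $0<s<1$ and $1<p<N/s$, and to $(p,q)$-Laplacian problems.
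\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^N$, $N\ge3$, and let $2^*=2N/(N-2)$. A classical theorem of Tarantello \cite{T} gives two solutions of
\begin{equation}\label{semi}
\left\{\begin{aligned}
-\Delta u&=\lambda u+|u|^{2^*-2}u+h&&\text{in }\Omega\\
u&=0&&\text{on }\partial\Omega
\end{aligned}\right.
\end{equation}
when $\lambda=0$ and $h\ne0$ is small. Cao and Zhou \cite{CZ} treated positive $\lambda$ below the first eigenvalue $\lambda_1$. Perera \cite{P} reached $\lambda\ge\lambda_1$ for $N\ge5$, and for $N=4$ away from the spectrum. More generally, he studied
\begin{equation}\label{quasi}
\left\{\begin{aligned}
-\Delta_pu&=\lambda|u|^{p-2}u+|u|^{p^*-2}u+h&&\text{in }\Omega\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $N\ge2$, $1<p<N$, and $p^*=Np/(N-p)$. He found two solutions for all small $h\in L^{{p^*}'}(\Omega)\setminus\{0\}$, provided that $\lambda>0$ and
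\begin{equation}\label{old}
N\ge p^2\text{ and $\lambda$ is not an eigenvalue of $-\Delta_p$},\qquad\text{or}\qquad N^2/(N+1)>p^2.
\end{equation}
The same dimensional restrictions appear in the recent extension to systems by Gloss et al.\ \cite{GRMP}, unless a superlinear subcritical term is added.

We remove condition \eqref{old} and determine exactly the triples $(N,p,\lambda)$ for which the conclusion holds in all domains.

\begin{theorem}\label{main}
Let $1<p<N$ and $\lambda\in\R$.
\begin{enumerate}
\item[(i)] If $\lambda\ge0$ or $N<p^2+p$, then for every bounded domain $\Omega$ there is $\mu_0>0$ such that \eqref{quasi} has two nontrivial solutions for every $h\in W^{-1,p'}(\Omega)$ with $0<\norm h_{W^{-1,p'}}<\mu_0$.
\item[(ii)] If $\lambda<0$, $N\ge p^2+p$, and $\Omega$ is smooth and star-shaped, then there are arbitrarily small $h\in C_c^\infty(\Omega)\setminus\{0\}$ for which \eqref{quasi} has exactly one solution in $W^{1,p}_0(\Omega)$.
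\end{enumerate}
\end{theorem}

Part (i) includes all the dimensions $p<N<p^2$ and all eigenvalues. For \eqref{semi} it covers every real $\lambda$ if $N=3,4,5$, and every $\lambda\ge0$ if $N\ge6$.

\begin{remark}
Chabrowski \cite{Cha} and Squassina \cite{Sq} obtained pairs of solutions of related quasilinear problems by local minimization and the mountain pass theorem. For $p=2$, $\lambda<0$, and $h\ge0$, the change of behavior at $N=6$ was found for positive solutions by Naito and Sato \cite{NS}, whose uniqueness result concerns radial data in a ball. Part (ii) also excludes sign-changing solutions, with no bound on their energy.
\end{remark}

Condition \eqref{old} arises because the energy estimate in \cite{P} is made for $h=0$, following Degiovanni and Lancelotti \cite{DL}. We use instead the interaction between a concentrating Sobolev minimizer and a first solution. This idea is due to Br\'ezis and Nirenberg \cite{BN} and Tarantello \cite{T}. When $\lambda\ge\lambda_1$, however, the minimizer has to be attached to every element of a compact linking set through that solution, and nothing is known about the regularity of these elements. Our main step, Lemma \ref{flat}, shows that all functions in a fixed Sobolev neighborhood of the solution can be made equal to one constant on a small ball, at a cost below the gain from the interaction. Its proof is a De Giorgi iteration with variable levels in the spirit of Kilpel\"ainen and Mal\'y \cite{KM}, with nonlocal tails as in \cite{DKP}. The center of the ball is then chosen by averaging.

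The topological part of the argument is isolated in Theorem \ref{abs}. As in \cite{P}, it relies on the cohomological index of Fadell and Rabinowitz \cite{FR}. Theorem \ref{main} is contained in Theorems \ref{plap} and \ref{uniq}. Fractional and $(p,q)$-Laplacian problems are the subject of Theorems \ref{frac} and \ref{pq}.

\section{Statement of results}

\subsection{A general multiplicity theorem}

Let $W$ be a Banach space with unit sphere $\M$, dual norm $\norm\cdot^*$, and duality pairing $(\cdot,\cdot)$. We write $i(A)$ for the $\mathbb Z_2$-cohomological index of a symmetric set $A\not\ni0$. Let $E\in C^1(W,\R)$ and $E^c=\{E\le c\}$. The critical groups of an isolated critical point $u$ at level $c$ are the singular homology groups $H_*(E^c,E^c\setminus\{u\})$. We make two assumptions involving a number $\beta>0$.
\begin{enumerate}
\item[$(E_1)$] If the $(\mathrm{PS})_c$ condition fails, then $c\ge E(u)+\beta$ for some critical point $u$.
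\item[$(E_2)$] For every critical point $u$, every compact set $K\subset\{E<E(u)\}\cup\{u\}$, and every $b\in\R$, there is a continuous map $\Gamma:K\times[0,1]\to W$ with
\[
\Gamma(v,0)=v,\quad E(\Gamma(v,1))\le b,\quad E(\Gamma(v,t))<\min\{E(u),E(v)+1\}+\beta .
\]
\end{enumerate}

\begin{theorem}\label{abs}
Assume $(E_1)$ and $(E_2)$.
\begin{enumerate}
\item[(i)] Let $A_0\subset\M$ be compact, possibly empty, and let $B_0\subset\M$ be closed, both symmetric, with $i(A_0)=i(\M\setminus B_0)<\infty$. Let $\alpha$ be the supremum of $E$ on $\{0\}\cup\{tv:v\in A_0,\ t>0\}$. Suppose that $E(tv)\to-\infty$ as $t\to\infty$ uniformly for $v\in A_0$, that $E$ is bounded below on a ball $\{\norm v\le\rho\}$, $\rho>0$, and that
\begin{equation}\label{geom}
\alpha<\inf_{\rho B_0}E,\qquad \alpha<E(u)+\beta\quad\text{for every critical point }u.
\end{equation}
Then $E$ has distinct critical points $u_1,u_2$ with $E(u_1)\le\alpha$ and
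\begin{equation}\label{levels}
E(u_1)\le E(u_2)<E(u_1)+\beta.
\end{equation}
\item[(ii)] If $u$ is an isolated critical point with a nontrivial critical group, then $E$ has another critical point below the level $E(u)+\beta$.
\end{enumerate}
\end{theorem}

\subsection{Critical $p$-Laplacian problems}

For $1<p<N$, $1<q<p^*$, and $h\in W^{-1,p'}(\Omega)\setminus\{0\}$, consider
\begin{equation}\label{P1}
\left\{\begin{aligned}
-\Delta_pu&=\lambda|u|^{p-2}u+\mu|u|^{q-2}u+|u|^{p^*-2}u+h&&\text{in }\Omega\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Let $|\cdot|_t$ denote the $L^t$-norm, and let $W=W^{1,p}_0(\Omega)$ with $\norm u=|\nabla u|_p$. The weak solutions are the critical points of
\begin{equation}\label{E}
E(u)=\frac1p\norm u^p-\frac\lambda p|u|_p^p-\frac\mu q|u|_q^q-\frac1{p^*}|u|_{p^*}^{p^*}-(h,u).
\end{equation}
Let $S$ be the best constant in the inequality $S|u|_{p^*}^p\le\norm u^p$ on $\R^N$. We assume that
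\begin{equation}\label{H}
(\lambda\ge0\ \text{ or }\ p<p^*-1)\qquad\text{and}\qquad(\mu\ge0\ \text{ or }\ q<p^*-1).
\end{equation}
The inequality $p<p^*-1$ is equivalent to $N<p^2+p$.

\begin{theorem}\label{plap}
Assume \eqref{H} and let $\beta=\frac1NS^{N/p}$.
\begin{enumerate}
\item[(i)] There is $\mu_0>0$, independent of $\mu$ and $h$, such that \eqref{P1} has two nontrivial solutions satisfying \eqref{levels} whenever $|\mu|+\norm h^*<\mu_0$. Moreover, $u_1\to0$ in $W$ as $|\mu|+\norm h^*\to0$.
\item[(ii)] For $\mu$ and $h\ne0$ of any size, if $u$ is an isolated solution with a nontrivial critical group, then there is another solution with energy less than $E(u)+\beta$.
\end{enumerate}
\end{theorem}

Neither half of \eqref{H} can be dropped.

\begin{theorem}\label{uniq}
Let $\Omega$ be smooth and star-shaped, and let $\lambda<0$. Assume that either $\mu=0$ and $N\ge p^2+p$, or $\mu<0$ and $\max\{p,p^*-1\}\le q<p^*$. Let $0\le h_0\in C_c^\infty(\Omega)\setminus\{0\}$. Then \eqref{P1} with $h=t^{p-1}h_0$ has exactly one solution for all sufficiently small $t>0$.
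\end{theorem}

\subsection{Critical fractional $p$-Laplacian problems}

Let $0<s<1$ and $1<p<N/s$. In this subsection $p^*=Np/(N-sp)$, and $W$ is the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\R^N)$, normed by
\[
\norm u^p=\int_{\R^{2N}}\frac{|u(y)-u(y')|^p}{|y-y'|^{N+sp}}\,dy\,dy'.
\]
For Lipschitz $\Omega$ this is the space used in \cite{P}. The operator $(-\Delta)_p^s$ is the derivative of $\frac1p\norm\cdot^p$. For $1<q<p^*$ and $h\in W^*\setminus\{0\}$, consider
\begin{equation}\label{P2}
\left\{\begin{aligned}
(-\Delta)^s_pu&=\lambda|u|^{p-2}u+\mu|u|^{q-2}u+|u|^{p^*-2}u+h&&\text{in }\Omega\\
u&=0&&\text{in }\R^N\setminus\Omega.
\end{aligned}\right.
\end{equation}
We define $E$ and $S$ as before, with the present norm and exponent.

\begin{theorem}\label{frac}
If \eqref{H} holds, then both conclusions of Theorem \ref{plap} hold for \eqref{P2} with $\beta=\frac sNS^{N/sp}$.
\end{theorem}

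For $\mu=0$ this covers every $\lambda\ge0$, and every real $\lambda$ if $N<sp^2+sp$. The corresponding theorem in \cite{P} requires $\lambda>0$, together with either $N\ge sp^2$ and nonresonance, or $N(N-sp^2)>s^2p^2$.

\subsection{Critical $(p,q)$-Laplacian problems}

Returning to $W=W^{1,p}_0(\Omega)$ and $p^*=Np/(N-p)$, consider
\begin{equation}\label{P3}
\left\{\begin{aligned}
-\Delta_pu-\mu\Delta_qu&=\lambda|u|^{p-2}u+|u|^{p^*-2}u+h&&\text{in }\Omega\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\mu>0$ and $h\in W^*\setminus\{0\}$. The energy is \eqref{E} with $-\frac\mu q|u|_q^q$ replaced by $\frac\mu q|\nabla u|_q^q$.

\begin{theorem}\label{pq}
Let $1<p<N$ and $1<q<p-1+p/N$, and assume that $\lambda\ge0$ or $N<p^2+p$. Then both conclusions of Theorem \ref{plap} hold for \eqref{P3}.
\end{theorem}

\begin{remark}
Under its dimensional and spectral hypotheses, \cite{P} gives some information that we do not obtain in the larger range. It yields $E(u_1)<E(u_2)$ and $0<E(u_2)<\beta$, and it allows all $q<p^*$ for $\mu<0$ in \eqref{P1} and all $q<p$ in \eqref{P3}. We do not treat the Hardy-Sobolev problem of \cite{P}, where the concentration point cannot be moved. Nor do we decide whether a solution exists for large $h$.
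\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{abs}}

We use the following properties of the index (see \cite{FR} and \cite[Proposition 2.12]{PAO}). It vanishes only on the empty set, equals $1$ on a pair of antipodal points, does not decrease under odd continuous maps, and increases by $1$ under suspension of a compact set. It also has the piercing property: let $C,C_0,C_1$ be compact symmetric sets not containing $0$, and suppose that a continuous map $C\times[0,1]\to C_0\cup C_1$, odd in the first variable, sends $C\times\{j\}$ into $C_j$ for $j=0,1$. Then $i(C_0\cap C_1)\ge i(C)$.

The first lemma is a variant of the linking argument of Yang and Perera \cite{YP}.

\begin{lemma}\label{link}
Let $A_0,B_0$ be as in Theorem \ref{abs}, let $R>\rho$, and let $\mathcal D=\{0\}\cup\{tv:v\in A_0,\ 0\le t\le R\}$. Let $\gamma:\mathcal D\times[0,1]\to W$ be continuous, with $\gamma(v,0)=v$ and with $\norm\gamma>\rho$ on $(RA_0\times[0,1])\cup(\mathcal D\times\{1\})$. Then the image of $\gamma$ meets $\rho B_0$.
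\end{lemma}

\begin{proof}
Let $k=i(A_0)$. Extend $\gamma$ to an odd continuous map on $\mathcal D\times[-1,1]\subset W\times\R$. The set $C=(RA_0\times[-1,1])\cup(\mathcal D\times\{\pm1\})$ is a suspension of $A_0$, or a pair of points if $A_0=\emptyset$, so $i(C)=k+1$. Choose $t_0\in(0,1)$ with $\norm\gamma<\rho$ on $t_0C$. Let $C_0$ and $C_1$ be the parts of $\{tz:z\in C,\ t_0\le t\le1\}$ where $\norm\gamma\le\rho$ and $\norm\gamma\ge\rho$, respectively. By the piercing property, $i(C_0\cap C_1)\ge k+1$. Hence the odd map $\gamma/\rho:C_0\cap C_1\to\M$ cannot take all its values in $\M\setminus B_0$.
\end{proof}

We also use the second deformation lemma \cite[Chapter I, Theorem 3.2]{Chang}. Suppose that $(\mathrm{PS})_c$ holds for $c\in[c',c'']$, that $(c',c'')$ contains no critical value, and that there are at most finitely many critical points at level $c'$. Then $E^{c'}$ is a strong deformation retract of $E^{c''}$ with the critical points at level $c''$ removed.

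\begin{lemma}\label{collapse}
Let $u$ be a critical point at level $c$, and suppose that there is no other critical point below the level $c+\beta$. Let $b<c\le\alpha<c+\beta$, and let $\mathcal D\subset E^\alpha$ be compact. Then there is a continuous $\gamma:\mathcal D\times[0,1]\to E^\alpha$ such that $\gamma(v,0)=v$, and $\gamma(v,t)\in E^b$ whenever $t=1$ or $E(v)\le b-\beta-1$.
\end{lemma}

\begin{proof}
By $(E_1)$, the Palais-Smale condition holds below $c+\beta$. So $E^c$ is a strong deformation retract of $E^{c''}$ for every $c''\in[c,c+\beta)$. We concatenate three homotopies.

First, deform $\mathcal D$ into $E^c$ within $E^\alpha$, keeping the points of $E^c$ fixed.

Second, follow for unit time a normalized negative pseudo-gradient field, multiplied by the minimum of $1$ and the distance to the critical set. This flow is continuous, fixes $u$, and strictly decreases $E$ at regular points. We arrive at a compact set $K\subset\{E<c\}\cup\{u\}$.

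Third, take $\Gamma$ from $(E_2)$. By compactness, its image lies in $E^{c''}$ for some $c''\in[c,c+\beta)$. Use $\Gamma$ composed with the retraction $E^{c''}\to E^c$, which fixes $K$ and $E^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abs}]
(i) Take $b<\inf_{\norm v\le\rho}E(v)$, then $R>\rho$ with $E\le b-\beta-1$ on $RA_0$, and let $\mathcal D$ be as in Lemma \ref{link}. By \eqref{geom}, $E^\alpha$ does not meet $\rho B_0$.

If $E^\alpha$ contained no critical point, then $(E_1)$ would give the Palais-Smale condition on $[b,\alpha]$. So $E^b$ would be a strong deformation retract of $E^\alpha$, contrary to Lemma \ref{link}. Hence there is a critical point $u_1$ with $E(u_1)\le\alpha<E(u_1)+\beta$.

Decrease $b$ below $E(u_1)$ and increase $R$ accordingly. If $u_1$ were the only critical point below $E(u_1)+\beta$, then Lemma \ref{collapse} would contradict Lemma \ref{link}. So there is another one, $u_2$. If $E(u_2)<E(u_1)$, we interchange the two.

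(ii) Suppose there is no other such point. Let $c=E(u)$ and $b<c$. Both $E^b$ and $E^{b-\beta-1}$ are strong deformation retracts of $E^c\setminus\{u\}$. Hence the map $H_*(E^c,E^{b-\beta-1})\to H_*(E^c,E^b)$ induced by inclusion is an isomorphism between two copies of the critical groups of $u$. Singular chains have compact support, so Lemma \ref{collapse} with $\alpha=c$ shows that this map is zero. This is a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{plap} and \ref{frac}}\label{sec}

We treat $0<s\le1$ together, with $s=1$ denoting the local case. Thus $p^*=Np/(N-sp)$ and $\beta=\frac sNS^{N/sp}$. Functions in $W$ are extended by zero, and integrals are over $\R^N$ unless indicated. Unless otherwise stated, constants $c,C,c_j,C_j>0$ depend only on $N,p,s,q,\lambda,\mu,\Omega$.

Let $Du=\nabla u$ if $s=1$. If $s<1$, let $Du(y,y')=u(y)-u(y')$, and equip $\R^{2N}$ with the measure $|y-y'|^{-N-sp}dy\,dy'$. In both cases $\norm u$ is the $L^p$-norm of $Du$.

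\begin{lemma}\label{PS}
The functional $E$ satisfies $(E_1)$.
\end{lemma}

\begin{proof}
Let $E(u_j)\to c\in\R$ and $E'(u_j)\to0$. The identity
\begin{equation}\label{id}
E(u)-\frac1p(E'(u),u)=\frac sN|u|_{p^*}^{p^*}+\mu\Big(\frac1p-\frac1q\Big)|u|_q^q-\frac1{p'}(h,u)
\end{equation}
gives $|u_j|_{p^*}^{p^*}=O(1+\norm{u_j})$. Then the bound on $E(u_j)$ gives $\norm{u_j}^p=O(1+\norm{u_j})$. So a subsequence converges to some $u$ weakly in $W$, strongly in $L^t$ for $t<p^*$, and a.e.

We may also assume that $Du_j\to Du$ a.e. This is clear if $s<1$. If $s=1$, we argue as in \cite{BM}. The functions $\max\{-1,\min\{u_j-u,1\}\}$ tend to $0$ weakly in $W$ and strongly in $L^{p^*}$. Testing $E'(u_j)$ with them gives
\[
\int_{\{|u_j-u|<1\}}\big(|\nabla u_j|^{p-2}\nabla u_j-|\nabla u|^{p-2}\nabla u\big)\cdot\nabla(u_j-u)\to0,
\]
and strict monotonicity gives a.e.\ convergence along a subsequence.

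It follows that $|Du_j|^{p-2}Du_j\rightharpoonup|Du|^{p-2}Du$ in $L^{p'}$, and that $E'(u)=0$. Apply the Br\'ezis-Lieb lemma \cite{BL} to $Du_j$ and $u_j$ in $(E'(u_j),u_j)$ and in $E(u_j)$. Along a subsequence, $\norm{u_j-u}^p$ and $|u_j-u|_{p^*}^{p^*}$ have a common limit $l$, and $c=E(u)+sl/N$. Since $Sl^{p/p^*}\le l$, either $l=0$ or $c\ge E(u)+\beta$.
\end{proof}

We turn to $(E_2)$. Put
\[
P(t)=\frac{\lambda^-}p|t|^p+\frac{\mu^-}q|t|^q,\quad Q(t)=\frac{\lambda^+}p|t|^p+\frac{\mu^+}q|t|^q,\quad F(t)=Q(t)+\frac{|t|^{p^*}}{p^*},
\]
where $\lambda^\pm=\max\{\pm\lambda,0\}$ and similarly for $\mu$. These functions are even and convex. For $v,w\in W$, let
\[
M_v(w)=\frac1p\norm w^p+\int P(w)-\int\big[F(v)+F'(v)(w-v)\big]-(h,w).
\]
Then $M_v(w)$ is convex in $w$ and continuous in $v$, and
\begin{equation}\label{major}
E(w)\le M_v(w),\qquad M_v(v)=E(v).
\end{equation}

By the Hahn-Banach theorem, $(h,\xi)$ is the integral of $H\cdot D\xi$ for some $H\in L^{p'}$. So there is a nonnegative $\psi\in L^1(\R^N)$ such that
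\begin{equation}\label{psi}
|(h,\xi)|\le\Big(\int_B\psi\Big)^{1/p'}\norm\xi\quad\text{if $\xi\in W$ vanishes outside a ball $B$.}
\end{equation}
Indeed, take $\psi=|H|^{p'}$ if $s=1$, and the sum of the two marginals of $|H|^{p'}|y-y'|^{-N-sp}$ if $s<1$.

To a ball $B_r(x)$ we associate the cutoff function and the weight
\[
\zeta_{x,r}(y)=\min\big\{1,(2-2|y-x|/r)^+\big\},\qquad\omega_{x,r}(y)=\frac{r^{sp}}{(r+|y-x|)^{N+sp}}.
\]
The integral of $\omega_{x,r}$ is finite and independent of $x$ and $r$. Moreover,
\begin{equation}\label{tail}
\omega_{x,r}\le3^{N+sp}(r/r')^{sp}\,\omega_{x,r'}\quad\text{outside }B_{r'/2}(x).
\end{equation}

\begin{lemma}\label{trunc}
Let $\overline{B_r(x)}\subset\Omega$, $a\in\R$, and $\ell\ge0$. Let $v,w\in W$ satisfy $|w-a|\le|v-a|$. Set $z=(|w-a|-\ell)^+\sgn(w-a)$, $\zeta=\zeta_{x,r}$, and $\xi=\zeta^pz$. Then
\begin{multline}\label{tr}
M_v(w-\xi)\le M_v(w)-c\big(\norm{\zeta z}^p+\norm\xi^p\big)+Cr^{N-sp}\int|z|^p\omega_{x,r}+C\int_{B_r(x)}\psi\\
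+C\int(1+|a|+|v-a|)^{p^*-1}|\xi|.
\end{multline}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{tr0}
\norm{w-\xi}^p\le\norm w^p-c\big(\norm{\zeta z}^p+\norm\xi^p\big)+Cr^{N-sp}\int|z|^p\omega_{x,r}.
\end{equation}

Let $s=1$. Where $\zeta z\ne0$, we have $\nabla w=\nabla z$ and
\[
\nabla(w-\xi)=(1-\zeta^p)\nabla z+\zeta^p(-pz\nabla\zeta/\zeta).
\]
By convexity, $|\nabla(w-\xi)|^p\le|\nabla w|^p-\zeta^p|\nabla z|^p+p^p|z\nabla\zeta|^p$, and this also holds a.e.\ where $\zeta z=0$. Both $|\nabla(\zeta z)|$ and $|\nabla\xi|$ are at most $\zeta|\nabla z|+p|z\nabla\zeta|$, so \eqref{tr0} follows.

Let $s<1$. Consider a pair $(y,y')$ with $\zeta(y)\ge\zeta(y')$ and $\eta:=\zeta(y)^p>0$. Let $\vartheta=D(\zeta^p)/\eta\in[0,1]$, and let $\bar w=w-z$ be the truncation of $w$ to $[a-\ell,a+\ell]$. Then
\[
D(w-\xi)=(1-\eta)Dw+\eta\big(D\bar w-\vartheta z(y')\big),\qquad|Dw|=|D\bar w|+|Dz|.
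\]
We claim that
\[
|D\bar w-\vartheta z(y')|^p\le|Dw|^p-|Dz|^p+\vartheta^p|z(y')|^p.
\]
This is clear if $D\bar w=0$ or $z(y')=0$. Otherwise we may assume by symmetry that $z(y')<0$. Then $D\bar w>0$ and $z(y)\ge0$, so $Dz\ge\vartheta|z(y')|$. The claim follows because $t\mapsto(D\bar w+t)^p-t^p$ is increasing on $[0,\infty)$.

Since $\eta\vartheta^p\le p^p|D\zeta|^p$, convexity now gives
\[
|D(w-\xi)|^p\le|Dw|^p-\zeta(y)^p|Dz|^p+p^p|z(y')|^p|D\zeta|^p.
\]
Both $|D(\zeta z)|$ and $|D\xi|$ are at most $\zeta(y)|Dz|+p|z(y')||D\zeta|$. Hence, for all pairs,
\[
|D(w-\xi)|^p\le|Dw|^p-c\big(|D(\zeta z)|^p+|D\xi|^p\big)+C\big(|z(y)|^p+|z(y')|^p\big)|D\zeta|^p.
\]
Integrating, and using $\int|D\zeta|^p|y-y'|^{-N-sp}\,dy\le Cr^{N-sp}\omega_{x,r}(y')$, we get \eqref{tr0}.

The remaining terms of $M_v(w-\xi)-M_v(w)$ are $(h,\xi)$ and $\int[P(w-\xi)-P(w)+F'(v)\xi]$. The first is handled by \eqref{psi} and Young's inequality. The second is bounded by the last term of \eqref{tr}, because $w-\xi$ lies between $a$ and $w$, and $|P'(t)|+|F'(t)|\le C(1+|t|)^{p^*-1}$.
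\end{proof}

Now let $\Omega'\Subset\Omega$ be open and let $a\in C_c(\R^N)$. For $x\in\Omega'$ and small $r$, define
\begin{gather*}
W_{x,r}=\{w\in W:w=a(x)\text{ a.e.\ in }B_{r/2}(x)\},\\
J_{x,r}(w)=r^{N-sp}\int|w(y)-a(x)|^p\,\omega_{x,r}(y)\,dy,\\
\Phi_{x,r}(v)=\inf_{w\in W_{x,r}}\big[M_v(w)+J_{x,r}(w)\big]-E(v).
\end{gather*}
Thus $\Phi_{x,r}(v)$ bounds the cost of making $v$ constant near $x$. The point of part (ii) below is that the neighborhood does not depend on $r$.

\begin{lemma}\label{flat}
\begin{enumerate}
\item[(i)] If $K\subset W$ is compact, then $\Phi_{x,r}(v)\le o(1)$ as $r\to0$, uniformly for $v\in K$ and $x\in\Omega'$.
\item[(ii)] Let $u\in W$, $\delta>0$, and $|a-u|_p\le\delta$. There are an open neighborhood $\mathcal U$ of $u$ in $W$, a number $\bar r>0$, and a measurable $\Theta:\Omega'\to[0,\infty]$ with $\int_{\Omega'}\Theta\le C_1\delta^p$, such that
\[
\Phi_{x,r}(v)\le\Theta(x)\,r^{N-sp}\quad\text{for all }v\in\mathcal U,\ x\in\Omega',\ 0<r\le\bar r.
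\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=1+|a|_\infty$.

(i) Lemma \ref{trunc} with $w=v$ and $\ell=0$ gives
\[
\Phi_{x,r}(v)\le CJ_{x,r}(v)+C\int_{B_r(x)}\big[\psi+(A+|v-a(x)|)^{p^*}\big].
\]
The integral tends to $0$ uniformly, by equi-integrability. The weight $r^{N-sp}\omega_{x,r}$ tends to $0$ in $L^1$ and has constant norm in $L^{N/sp}$. Splitting $v$ into a bounded part and a part that is small in $L^{p^*}$, we see that $J_{x,r}(v)\to0$ uniformly as well.

(ii) \emph{Step 1: radii and levels.} Fix $\theta\in(0,1/2]$ with
\[
3^{N+sp}\theta^{sp}\le2^{-p-1},\qquad 2^{p+p^*}\theta^{sp}\le1.
\]
Constants $\eps_0\le1\le L$, independent of $u,a,\delta$, will be fixed in Step 2. For a small $R>0$ and $x\in\Omega'$, set $r_j=\theta^jR$ and
\begin{gather*}
b_j=\Big(r_j^{sp-N}\int_{B_{r_j}(x)}\psi\Big)^{1/p},\qquad d_0=\delta+\Big(\int|u-a(x)|^p\omega_{x,R}\Big)^{1/p}+b_0,\\
d_{j+1}=\frac{d_j}2+b_{j+1},\qquad\ell_j=L\sum_{i<j}d_i,\qquad\sigma=L\sum_{j\ge0}d_j=2L\Big(d_0+\sum_{j\ge1}b_j\Big).
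\end{gather*}
These are functions of $x$. By Fubini's theorem, $|b_j|_{L^p(\Omega')}\le Cr_j^s|\psi|_1^{1/p}$. Since $a$ is bounded and uniformly continuous,
\[
\int_{\Omega'}\int|u(y)-a(x)|^p\omega_{x,R}(y)\,dy\,dx\le C|u-a|_p^p+o(1)\quad\text{as }R\to0.
\]
Hence $|\sigma|_{L^p(\Omega')}\le C\delta$ for small $R$.

We claim that, for small $R$,
\begin{equation}\label{growth}
r_j^{sp}(A+\ell_j)^{p^*-1}\le d_j^{p-1}\quad\text{for all }j\ge0,\ x\in\Omega'.
\end{equation}
The recursion for $d_j$ gives
\[
r_j^{(N-sp)/p}d_j\le R^{(N-sp)/p}\delta+J_{x,R}(u)^{1/p}+2\Big(\int_{B_R(x)}\psi\Big)^{1/p},
\]
and the right-hand side tends to $0$ uniformly in $x$ as $R\to0$. Since $(p^*-p)(N-sp)/p=sp$, we may therefore assume that $r_j^{sp}(Ld_j)^{p^*-1}\le d_j^{p-1}$ for all $j$. For small $R$, \eqref{growth} holds when $j=0$, because $d_0\ge\delta$. If it holds for $j$, then
\[
r_{j+1}^{sp}(A+\ell_j+Ld_j)^{p^*-1}\le\theta^{sp}2^{p^*-1}d_j^{p-1}\le(d_j/2)^{p-1}\le d_{j+1}^{p-1}.
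\]
This proves the claim.

Fix $R$ with these properties, and so small that $|u-a(x)|_{L^{p^*}(B_R(x))}\le\eps_0/2$ for all $x\in\Omega'$. Since $\omega_{x,R}\le R^{-N}$, there is an open neighborhood $\mathcal U$ of $u$ such that
\begin{equation}\label{start}
|v-a(x)|_{L^{p^*}(B_R(x))}\le\eps_0,\quad\int|v-a(x)|^p\omega_{x,R}\le d_0^p\quad\text{for }v\in\mathcal U,\ x\in\Omega'.
\end{equation}

\emph{Step 2: iteration.} Fix $v\in\mathcal U$ and $x\in\Omega'$ with $\sigma(x)<\infty$. We drop $x$ from the notation and write $a$ for $a(x)$. Let
\begin{gather*}
z_j=(|v-a|-\ell_j)^+\sgn(v-a),\qquad\xi_j=\zeta_{r_j}^pz_j,\\
Y_j=\int|z_j|^p\omega_{r_j},\qquad Z_j=|z_j|_{L^{p^*}(B_{r_j/2})}.
\end{gather*}
By \eqref{start}, $Y_0\le d_0^p$ and $Z_j\le1$. Since $|v-a|\le\ell_j+|z_j|$, the H\"older and Sobolev inequalities, \eqref{growth}, and \eqref{start} give
\[
\int(A+|v-a|)^{p^*-1}|\xi_j|\le Cr_j^{(N-sp)/p'}d_j^{p-1}\norm{\xi_j}+C\eps_0^{p^*-p}\norm{\zeta_{r_j}z_j}^p.
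\]
Insert this in \eqref{tr} with $w=v$, and fix $\eps_0$ so small that the last term is absorbed by half of the negative term. Using Young's inequality, $b_j\le d_j$, and $SZ_j^p\le\norm{\zeta_{r_j}z_j}^p$, we obtain
\begin{equation}\label{step}
Y_j\le d_j^p\quad\Longrightarrow\quad M_v(v-\xi_j)\le E(v)-2c_2Z_j^p+C_2r_j^{N-sp}d_j^p,
\end{equation}
with $c_2,C_2$ independent of $L$.

Call $j$ a stopping index if $c_2Z_j^p\ge C_2r_j^{N-sp}d_j^p$. Suppose that $Y_j\le d_j^p$ and that $j$ is not a stopping index. Then $Z_j^{p^*}\le Cr_j^Nd_j^{p^*}$. Inside $B_{r_j/2}$ we use $|z_{j+1}|^p\le(Ld_j)^{p-p^*}|z_j|^{p^*}$ and $\omega_{r_{j+1}}\le r_{j+1}^{-N}$. Outside we use $|z_{j+1}|\le|z_j|$ and \eqref{tail}. This gives
\[
Y_{j+1}\le\big(C\theta^{-N}L^{p-p^*}+3^{N+sp}\theta^{sp}\big)d_j^p\le(d_j/2)^p\le d_{j+1}^p,
\]
once $L$ is fixed large enough. Thus $Y_j\le d_j^p$ up to and including the first stopping index, and for all $j$ if there is none.

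\emph{Step 3: the last truncation.} Let $0<r\le\bar r:=r_1$, and choose $n\ge0$ with $r_{n+2}<r\le r_{n+1}$. Let $j$ be the first stopping index in $\{0,\dots,n\}$, or $j=n$ if there is none. Set $w=v-\xi_j$. In both cases $Y_j\le d_j^p$, and \eqref{step} gives
\begin{equation}\label{stop}
M_v(w)\le E(v)-c_2Z_j^p+C\sigma^pr^{N-sp}.
\end{equation}
We have $|w-a|\le\ell_j\le\sigma$ in $B_{r_j/2}\supset B_r$, and $|w-a|\le|v-a|\le\ell_j+|z_j|$ everywhere. By \eqref{tail},
\[
\int|w-a|^p\omega_r\le C(\ell_j^p+Y_j)\le C\sigma^p.
\]

Apply Lemma \ref{trunc} to $w$ with radius $r$ and $\ell=0$. Then $\xi=\zeta_r^p(w-a)$ satisfies $|\xi|\le\sigma$ and $w-\xi\in W_{x,r}$. Moreover,
\[
J_{x,r}(w-\xi)\le J_{x,r}(w)\le C\sigma^pr^{N-sp},\qquad\int_{B_r}\psi\le r_n^{N-sp}d_n^p\le C\sigma^pr^{N-sp}.
\]
By \eqref{growth}, $Z_j\le1$, and Young's inequality, the last term of \eqref{tr} is at most
\[
C\sigma\big[r^N(A+\ell_n)^{p^*-1}+r^{(N-sp)/p}Z_j^{p^*-1}\big]\le c_2Z_j^p+C\sigma^pr^{N-sp}.
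\]
Together with \eqref{stop}, this yields $\Phi_{x,r}(v)\le C\sigma^pr^{N-sp}$. We take $\Theta=C\sigma^p$.
\end{proof}

Next we introduce the concentrating functions. There is a positive minimizer $U$ for $S$ on $\R^N$ with
\[
\norm U^p=|U|_{p^*}^{p^*}=S^{N/sp},\qquad U(y)\le C(1+|y|)^{-(N-sp)/(p-1)}.
\]
It is the Aubin-Talenti function if $s=1$. For $s<1$, see Brasco et al.\ \cite[Theorem 1.1]{BMS}. In particular, $\kappa:=\int U^{p^*-1}$ is finite. For $\tau,m>0$, let
\[
U_m(y)=m^{-1}U(m^{-p^*/N}y),\qquad V=(U_m-\tau)^+,\qquad V_x=V(\cdot-x).
\]
We keep $\tau$ fixed and let $m\to0$. Since $U_m^{p-1}\le Cm|y|^{sp-N}$, the function $V$ vanishes outside $B_{r/4}(0)$, where from now on $r$ is defined by
\begin{equation}\label{r}
r^{N-sp}=C_3\,\tau^{1-p}\,m
\end{equation}
with a suitable $C_3$. Note that $r^N=o(m)$. The same bound gives $\int V^{p-1}\le Cmr^{sp}$, so by H\"older's inequality
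\begin{equation}\label{low}
\int V^\gamma\le C\tau^\gamma r^N\quad\text{for }0<\gamma\le p-1.
\end{equation}
Truncation does not increase the norm, and $U_m^{p^*}-V^{p^*}\le p^*\tau U_m^{p^*-1}$. Hence
\begin{equation}\label{V}
\norm V^p\le S^{N/sp},\qquad\int V^{p^*}\ge S^{N/sp}-p^*\kappa\tau m.
\end{equation}
Finally,
\begin{equation}\label{tri}
\lim_{m\to0}\frac1m\int V^\gamma=
\begin{cases}0&\text{if }0<\gamma<p^*-1\\ \kappa&\text{if }\gamma=p^*-1\\ \infty&\text{if }\gamma>p^*-1.\end{cases}
\end{equation}
The last two cases follow from $\int V^\gamma=m^{p^*-\gamma}\int((U-\tau m)^+)^\gamma$. The first follows from $\int V^\gamma\le\eps\int V^{p^*-1}+C_\eps r^N$, valid for every $\eps>0$.

For $x\in\Omega'$, set
\[
g(x)=\kappa m\,a(x)+(h,V_x),\qquad\Lambda_m(x)=\frac12|g(x)|+\int Q(V/4).
\]
Both tend to $0$ uniformly as $m\to0$, by \eqref{psi} and because $Q$ is subcritical. Let $\varphi(t)=S^{N/sp}(t^p/p-t^{p^*}/p^*)$. Its maximum on $[0,\infty)$ is $\varphi(1)=\beta$.

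\begin{lemma}\label{bubble}
Let $T\ge2$, and choose $e=\pm1$ with $eg(x)=|g(x)|$. There is $C_4$, depending on $T$ but not on $\tau$ or $a$, such that
\begin{gather}
\max_{0\le t\le T}E(w+etV_x)\le E(w)+J_{x,r}(w)+\beta-\Lambda_m(x)+C_4\tau m+o(m),\label{b1}\\
E(w+eTV_x)\le E(w)+J_{x,r}(w)+\varphi(T)+o(1)\label{b2}
\end{gather}
as $m\to0$, uniformly for $x\in\Omega'$ and $w\in W_{x,r}$.
\end{lemma}

\begin{proof}
Write $a=a(x)$ and let $0\le t\le T$. Constants may depend on $T$. We first show that
\begin{equation}\label{split}
\norm{w+etV_x}^p\le\norm w^p+t^p\norm V^p+pJ_{x,r}(w)+C\tau m.
\end{equation}
If $s=1$, this is clear because $\nabla w=0$ on the support of $V_x$. If $s<1$, then $Dw$ and $DV_x$ can both be nonzero only when $y\in B_{r/4}(x)$ and $y'\notin B_{r/2}(x)$, or vice versa. For such pairs, $|y-y'|^{-N-sp}\le Cr^{-sp}\omega_{x,r}(y')$. We use the elementary inequality
\[
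|t_1+t_2|^p\le|t_1|^p+|t_2|^p+C\sum_\gamma|t_1|^{p-\gamma}|t_2|^\gamma,\qquad\gamma\in\{\min\{1,p-1\},\ p-1\}.
\]
By \eqref{low} and Young's inequality, the cross terms contribute at most
\[
Cr^{N-sp}\sum_\gamma\int|w-a|^{p-\gamma}\tau^\gamma\omega_{x,r}\le pJ_{x,r}(w)+C\tau^pr^{N-sp}.
\]
In view of \eqref{r}, this proves \eqref{split}.

The integrands $P(w)$ and $F(w)$ change only in $B_{r/4}(x)$. There $w=a$, and convexity gives
\begin{gather*}
|a+etV_x|^{p^*}\ge(tV_x)^{p^*}+p^*ea\,(tV_x)^{p^*-1},\\
Q(a+etV_x)\ge2Q(tV_x/2)-Q(a),\qquad P(a+etV_x)\le C\big(P(a)+P(V_x)\big).
\end{gather*}
Terms depending only on $a$ integrate to $O(r^N)=o(m)$. By \eqref{H} and \eqref{tri}, $\int P(V)=o(m)$. Using \eqref{V}, \eqref{tri}, and \eqref{split}, we get
\begin{multline}\label{b3}
E(w+etV_x)\le E(w)+J_{x,r}(w)+\varphi(t)-e\big[\kappa ma\,t^{p^*-1}+t(h,V_x)\big]\\
-2\int Q(tV/2)+C_4\tau m+o(m).
\end{multline}
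This implies \eqref{b2}.

On $[0,T]$ we have $\varphi(t)\le\beta-2c(t-1)^2$ and $|t^{p^*-1}-t|\le C|t-1|$. Since $g\to0$ uniformly,
\begin{align*}
-e\big[\kappa ma\,t^{p^*-1}+t(h,V_x)\big]&\le-|g(x)|+C\big(|g(x)|+m|a|\big)|t-1|\\
&\le-\tfrac12|g(x)|+c(t-1)^2+o(m).
\end{align*}
Also $\int Q(V/4)\le2\int Q(tV/2)+c(t-1)^2$ for small $m$. This follows from monotonicity if $t\ge1/2$, and from $\int Q(V/4)\to0$ if $t<1/2$. Inserting these bounds in \eqref{b3} gives \eqref{b1}.
\end{proof}

The next lemma is where the assumption $h\ne0$ is used.

\begin{lemma}\label{gain}
Let $u$ be a critical point of $E$. There are an open set $\Omega'\Subset\Omega$ and numbers $c_*,\delta_*>0$, depending on $u$ and $h$, such that
\[
\liminf_{m\to0}\frac1m\int_{\Omega'}\Lambda_m\ge c_*
\]
for all $\tau>0$ and all $a\in C_c(\R^N)$ with $|a-u|_p\le\delta_*$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\Omega)\setminus\{0\}$ with $|\chi|\le1$, and let $\Omega'=\{\chi\ne0\}$. We have $\int\chi(x)V_x\,dx=\chi*V$ in $W$, and $\chi*V/|V|_1\to\chi$ in $W$. Hence
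\begin{equation}\label{av}
\frac1m\int_{\Omega'}|g|\ge\Big|\kappa\int\chi a+\frac{|V|_1}m\big((h,\chi)+o(1)\big)\Big|.
\end{equation}
We choose $\chi$ according to the limit of $|V|_1/m$ in \eqref{tri}.

If $p^*>2$, the limit is $0$. Since $h\ne0$, we have $u\ne0$, and we take $\chi$ with $\int\chi u\ne0$.

If $p^*<2$, the limit is $\infty$, and we take $\chi$ with $(h,\chi)\ne0$.

If $p^*=2$ and $\lambda=\mu=0$, the limit is $\kappa$. The equation gives $\int u^2+(h,u)=\norm u^p>0$, so by density we can take $\chi$ with $\int\chi u+(h,\chi)\ne0$.

In these three cases, \eqref{av} gives the conclusion for small $\delta_*$. In the remaining case, $p^*=2$ and $(\lambda,\mu)\ne(0,0)$. Then \eqref{H} forces $\lambda,\mu\ge0$, so $Q\not\equiv0$. Since $p,q>1=p^*-1$, \eqref{tri} gives $m^{-1}\int Q(V/4)\to\infty$, and any $\chi$ will do.
\end{proof}

\begin{lemma}\label{E2}
The functional $E$ satisfies $(E_2)$.
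\end{lemma}

\begin{proof}
Let $u,K,b$ be as in $(E_2)$. We choose the parameters in the following order. Take $T\ge2$ with $E(u)+\varphi(T)+2\le b$, and take $\Omega',c_*,\delta_*$ from Lemma \ref{gain}. Choose $\tau>0$, and then $\delta\in(0,\delta_*]$, so that
\[
C_4\tau|\Omega|\le c_*/3,\qquad C_1C_3\tau^{1-p}\delta^p\le c_*/3.
\]
Choose $a\in C_c(\R^N)$ with $|a-u|_p\le\delta$, and take $\mathcal U$ and $\Theta$ from Lemma \ref{flat}.

Write the error term in \eqref{b1} as $\eps_mm$, where $\eps_m\to0$ does not depend on $x$ or $w$. By Lemma \ref{gain} and \eqref{r},
\[
\int_{\Omega'}\big(\Lambda_m-C_4\tau m-\eps_mm-\Theta\,r^{N-sp}\big)>0
\]
for all small $m$. So there is a point $x\in\Omega'$, depending on $m$, such that
\[
\Delta:=\Lambda_m(x)-C_4\tau m-\eps_mm>\Theta(x)\,r^{N-sp}\ge0.
\]
For small $m$ we have $\Delta<\min\{1,\beta\}$ and
\[
E(v)+\Phi_{x,r}(v)<\min\{E(u)+\Delta,\,E(v)+1\}=:G(v)\quad\text{for all }v\in K.
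\]
On $K\cap\mathcal U$ this follows from Lemma \ref{flat}\,(ii). On the compact set $K\setminus\mathcal U$ it follows from Lemma \ref{flat}\,(i), since the maximum of $E$ there is less than $E(u)$. Fix such an $m$.

For each $v\in K$ there is thus $w\in W_{x,r}$ with $M_v(w)+J_{x,r}(w)<G(v)$, and the same $w$ works for all nearby $v$. The set $W_{x,r}$ and the functional $M_v+J_{x,r}$ are convex. A finite partition of unity on $K$ therefore gives a continuous map $w:K\to W_{x,r}$ with
\[
M_v(w(v))+J_{x,r}(w(v))<G(v).
\]

Let $\Gamma(v,\cdot)$ follow the segment from $v$ to $w(v)$, and then the segment from $w(v)$ to $w(v)+eTV_x$. On the first segment, $E\le M_v<G(v)$ by \eqref{major} and convexity. On the second, $E<G(v)+\beta-\Delta$ by \eqref{major} and \eqref{b1}. Both bounds are at most $\min\{E(u),E(v)+1\}+\beta$. At the endpoint, \eqref{b2} gives $E\le E(u)+\varphi(T)+2\le b$, provided $m$ was chosen small enough.
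\end{proof}

\begin{proof}[Proof of Theorems \ref{plap} and \ref{frac}]
Part (ii) follows from Lemmas \ref{PS} and \ref{E2} and Theorem \ref{abs}\,(ii).

For part (i), we use the eigenvalues employed in \cite{P}. Let $\Psi(v)=|v|_p^{-p}$ on $\M$, and let $\lambda_k$ be the infimum of $\sup_A\Psi$ over all symmetric $A\subset\M$ with $i(A)\ge k$. Then $0<\inf\Psi=\lambda_1\le\lambda_2\le\cdots$ and $\lambda_k\to\infty$. If $\lambda_k<\lambda_{k+1}$, then $\{\Psi<\lambda_{k+1}\}$ has index $k$, and $\{\Psi\le\lambda_k\}$ contains a compact symmetric set of index $k$ (see \cite[Theorem 4.6]{PAO} and \cite[Theorem 1.3]{P21}).

If $\lambda_k\le\lambda<\lambda_{k+1}$, let $A_0$ be this compact set. If $\lambda<\lambda_1$, let $k=0$ and $A_0=\emptyset$. In both cases let $B_0=\{\Psi\ge\lambda_{k+1}\}$, so that $i(A_0)=i(\M\setminus B_0)=k$.

Let $\eps=|\mu|+\norm h^*\le1$. The constants below do not depend on $\mu$ or $h$. For $v\in A_0$ we have $\lambda|v|_p^p\ge1$, so
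\[
E(tv)\le-ct^{p^*}+C\eps(t+t^q)\quad\text{for }t\ge0.
\]
Thus $E(tv)\to-\infty$ uniformly on $A_0$, and $\alpha\to0$ as $\eps\to0$. On $\rho B_0$ with $\rho\le1$,
\[
E\ge\frac1p\Big(1-\frac{\lambda^+}{\lambda_{k+1}}\Big)\rho^p-C\rho^{p^*}-C\eps.
\]
So the first inequality in \eqref{geom} holds for a fixed small $\rho$ and all small $\eps$.

If $u$ is a critical point, then $(E'(u),u)=0$ gives $\norm u^p\le C(1+|u|_{p^*}^{p^*})$. By \eqref{id},
\[
E(u)\ge\Big(\frac sN-C\eps\Big)|u|_{p^*}^{p^*}-C\eps.
\]
This gives the second inequality in \eqref{geom} for small $\eps$. Theorem \ref{abs}\,(i) now yields $u_1$ and $u_2$, which are nonzero because $h\ne0$. Since $E(u_1)\le\alpha$, the last estimate shows that $|u_1|_{p^*}\to0$ as $\eps\to0$. Then $(E'(u_1),u_1)=0$ gives $\norm{u_1}\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{uniq}}

We compare the Pohozaev identities of two solutions by means of an $L^1$-estimate. Assume that $\Omega$ is star-shaped about $0$, so that $x\cdot n\ge0$ on $\partial\Omega$, where $n$ is the outer normal. Set $q=p$ if $\mu=0$. Let $P$ be as in Section \ref{sec} and let $f(u)=|u|^{p^*-2}u$. Constants may depend on $h_0$, but not on $t\in(0,1]$ or on the solutions.

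Every weak solution is bounded and belongs to $C^1(\overline\Omega)$ (see \cite{GV,L}). It therefore satisfies the Pohozaev identity \cite{DMS}, which for \eqref{P1} reads
\begin{equation}\label{poh}
\frac1{p'}\int_{\partial\Omega}|\nabla u|^p\,x\cdot n+\int_\Omega k(x,u)=0.
\end{equation}
Here $k(x,u)=k_0(u)-\tilde h(x)u$, with
\[
k_0(u)=|\lambda||u|^p+N\Big(\frac1q-\frac1{p^*}\Big)|\mu||u|^q,\qquad\tilde h=\Big(N-\frac N{p^*}\Big)h+x\cdot\nabla h.
\]

\emph{Step 1: a small solution.} The substitution $u=tw$, $w\ge0$, turns the equation into
\[
-\Delta_pw+|\lambda|w^{p-1}+|\mu|t^{q-p}w^{q-1}=t^{p^*-p}w^{p^*-1}+h_0.
\]
Zero is a subsolution. The constant $M$ with $|\lambda|M^{p-1}=|h_0|_\infty+1$ is a supersolution for small $t$. So there is a solution $w\in W^{1,p}_0(\Omega)$ with $0\le w\le M$. By \cite{L}, it is bounded in $C^1(\overline\Omega)$ independently of $t$.

Since $-\Delta_pw+P'(w)\ge h_0$, comparison gives $w\ge w_0$, where $w_0\in W^{1,p}_0(\Omega)$ solves $-\Delta_pw_0+P'(w_0)=h_0$. By the strong maximum principle \cite{V}, $w_0>0$ in $\Omega$. Thus $u_0=tw$ solves \eqref{P1} and
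\begin{equation}\label{u0}
|u_0|+|\nabla u_0|\le Ct\ \text{ in }\overline\Omega,\qquad u_0\ge ct\ \text{ on }\supp h_0.
\end{equation}

\emph{Step 2: an $L^1$-estimate.} Let $u$ be any solution, and put
\[
v=u-u_0,\quad z=|u|^{p-2}u-u_0^{p-1},\quad X=|\nabla u|^{p-2}\nabla u-|\nabla u_0|^{p-2}\nabla u_0.
\]
We adapt the classical $L^1$-estimate of Br\'ezis and Strauss \cite{BS}, keeping the boundary flux. Testing the difference of the two equations with $v_\eps=\max\{-1,\min\{v/\eps,1\}\}$ gives
\[
\frac1\eps\int_{\{|v|<\eps\}}X\cdot\nabla v+|\lambda|\int_\Omega zv_\eps\le\int_\Omega|f(u)-f(u_0)|.
\]
The function $X\cdot\nabla v$ is continuous and nonnegative. On $\partial\Omega$ both gradients are normal. So there $X\cdot\nabla v=|X\cdot n||\partial_nv|$, and $X=0$ wherever $\partial_nv=0$.

Write points near the boundary as $y-\eps\varrho\,n(y)$ with $y\in\partial\Omega$ and $\varrho>0$. If $\varrho\,|\partial_nv(y)|<1$, such a point lies in $\{|v|<\eps\}$ for all small $\eps$. Fatou's lemma in the variables $(y,\varrho)$ therefore gives
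\[
\int_{\partial\Omega}|X\cdot n|+|\lambda|\int_\Omega|z|\le\int_\Omega|f(u)-f(u_0)|.
\]

Since $p^*>p$, we can fix $\eta>0$ such that $|f(u)-f(u_0)|\le\frac12|\lambda||z|$ whenever $|u|,|u_0|\le\eta$. For small $t$ we have $u_0\le\eta$, and hence
\begin{equation}\label{L1}
\int_{\partial\Omega}|X\cdot n|+\frac{|\lambda|}2\int_\Omega|z|\le2I,\qquad I:=\int_{\{|u|>\eta\}}|u|^{p^*-1}.
\end{equation}

\emph{Step 3: comparison of the identities.} On $\partial\Omega$, $|\nabla u|^p$ is the $p'$-th power of the modulus of the flux $|\nabla u|^{p-2}\partial_nu$. By convexity and \eqref{u0},
\[
|\nabla u|^p-|\nabla u_0|^p\ge-p'|\nabla u_0||X\cdot n|\ge-Ct|X\cdot n|\quad\text{on }\partial\Omega.
\]
We have $|\tilde h|\le Ct^{p-1}$ and $|k(x,u_0)|\le Ct^p$. So for a large constant $L$,
\[
k(x,u)-k(x,u_0)\ge\tfrac12k_0(u)\quad\text{where }|u|>Lt.
\]

Where $|u|\le Lt$, the mean value theorem in the variable $|u|^{p-2}u$ gives $|k_0(u)-k_0(u_0)|\le Ct|z|$, because $q\ge p$. If in addition $x\in\supp h_0$, then $|u|+u_0$ is comparable to $t$ by \eqref{u0}. So $|z|\ge ct^{p-2}|v|$ there, and $|\tilde hv|\le Ct|z|$. Since $\tilde h$ vanishes outside $\supp h_0$,
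\[
k(x,u)-k(x,u_0)\ge-Ct|z|\quad\text{where }|u|\le Lt.
\]

By our assumptions on the exponents, $k_0(u)\ge c|u|^{p^*-1}$ for $|u|>\eta$. Let $Lt\le\eta$. Subtracting the identities \eqref{poh} for $u$ and $u_0$, and using \eqref{L1}, we obtain
\[
cI\le Ct\Big(\int_{\partial\Omega}|X\cdot n|+\int_\Omega|z|\Big)\le CtI.
\]
For small $t$ this forces $I=0$. Then $z=0$ by \eqref{L1}, so $u=u_0$. \qed

\subsection{Proof of Theorem \ref{pq}}

We follow Section \ref{sec} with $s=1$. Now $P$ and $Q$ contain only the terms in $\lambda$, and the convex term $\frac\mu q|\nabla w|_q^q$ is added to $E(w)$ and $M_v(w)$. Let $q_0=p-1+p/N$, so that $1<q<q_0<p$. The following changes are needed.

In \eqref{id}, the term in $\mu$ becomes $\mu(1/q-1/p)|\nabla u|_q^q\ge0$. In Lemma \ref{PS}, the proof of the a.e.\ convergence of the gradients still applies, because $-\Delta_q$ is monotone. Then $\nabla u_j\to\nabla u$ in $L^q$ by Vitali's theorem, and the rest of that proof is unchanged.

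In Lemma \ref{trunc}, the same convexity argument gives
\[
|\nabla(w-\xi)|^q\le|\nabla w|^q+p^q|z\nabla\zeta|^q\le|\nabla w|^q+p^q\big(|z\nabla\zeta|^p+1\big)\quad\text{in }B_r(x).
\]
So \eqref{tr} holds once the characteristic function of $\Omega$ is added to $\psi$. Lemma \ref{flat} follows as before.

In Lemma \ref{bubble}, the right-hand side of \eqref{b3} acquires the term $\frac\mu qt^q|\nabla V|_q^q$. We have $|\nabla U|\le C(1+|y|)^{-(N-1)/(p-1)}$ and $q_0(N-1)>N(p-1)$, so $\nabla U\in L^{q_0}$. By scaling, $\int|\nabla U_m|^{q_0}=m\int|\nabla U|^{q_0}$. Hence $|\nabla V|_q^q\le\eps m+C_\eps r^N$ for every $\eps>0$, and the new term is $o(m)$.

Since $q_0>1$ implies $p^*>2$, only the first case of Lemma \ref{gain} occurs. Lemma \ref{E2} is unchanged. In the verification of \eqref{geom}, the new term is nonnegative and at most $C\mu\norm u^q$, so the same estimates hold. Theorem \ref{abs} gives both conclusions. \qed

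\begin{thebibliography}{99}

\bibitem{BM} L. Boccardo and F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} 19 (1992), 581--597.

\bibitem{BMS} L. Brasco, S. Mosconi, and M. Squassina, Optimal decay of extremals for the fractional Sobolev inequality, \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art. 23.

\bibitem{BL} H. Br\'ezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

\bibitem{BN} H. Br\'ezis and L. Nirenberg, A minimization problem with critical exponent and nonzero data, in \emph{Symmetry in Nature}, Scuola Norm. Sup., Pisa, 1989, 129--140.

\bibitem{BS} H. Br\'ezis and W. A. Strauss, Semi-linear second-order elliptic equations in $L^1$, \emph{J. Math. Soc. Japan} 25 (1973), 565--590.

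\bibitem{CZ} D.-M. Cao and H.-S. Zhou, On the existence of multiple solutions of nonhomogeneous elliptic equations involving critical Sobolev exponents, \emph{Z. Angew. Math. Phys.} 47 (1996), 89--96.

\bibitem{Cha} J. Chabrowski, On multiple solutions for the nonhomogeneous $p$-Laplacian with a critical Sobolev exponent, \emph{Differential Integral Equations} 8 (1995), 705--716.

\bibitem{Chang} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, Boston, 1993.

\bibitem{DL} M. Degiovanni and S. Lancelotti, Linking solutions for $p$-Laplace equations with nonlinearity at critical growth, \emph{J. Funct. Anal.} 256 (2009), 3643--3659.

\bibitem{DMS} M. Degiovanni, A. Musesti, and M. Squassina, On the regularity of solutions in the Pucci-Serrin identity, \emph{Calc. Var. Partial Differential Equations} 18 (2003), 317--334.

\bibitem{DKP} A. Di Castro, T. Kuusi, and G. Palatucci, Local behavior of fractional $p$-minimizers, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1279--1299.

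\bibitem{FR} E. R. Fadell and P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, \emph{Invent. Math.} 45 (1978), 139--174.

\bibitem{GRMP} E. Gloss, B. Ribeiro, A. J. Marinho, and K. Perera, Critical quasilinear elliptic systems with convex subcritical perturbations, arXiv:2609.28267.

\bibitem{GV} M. Guedda and L. V\'eron, Quasilinear elliptic equations involving critical Sobolev exponents, \emph{Nonlinear Anal.} 13 (1989), 879--902.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \emph{Acta Math.} 172 (1994), 137--161.

\bibitem{L} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.

\bibitem{NS} Y. Naito and T. Sato, Non-homogeneous semilinear elliptic equations involving critical Sobolev exponent, \emph{Ann. Mat. Pura Appl.} 191 (2012), 25--51.

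\bibitem{P21} K. Perera, An abstract critical point theorem with applications to elliptic problems with combined nonlinearities, \emph{Calc. Var. Partial Differential Equations} 60 (2021), Art. 181.

\bibitem{P} K. Perera, A general perturbation theorem with applications to nonhomogeneous critical growth elliptic problems, \emph{J. Differential Equations} (2024); arXiv:2210.13742.

\bibitem{PAO} K. Perera, R. P. Agarwal, and D. O'Regan, \emph{Morse Theoretic Aspects of $p$-Laplacian Type Operators}, Math. Surveys Monogr. 161, Amer. Math. Soc., Providence, 2010.

\bibitem{Sq} M. Squassina, Two solutions for inhomogeneous nonlinear elliptic equations at critical growth, \emph{NoDEA Nonlinear Differential Equations Appl.} 11 (2004), 53--71.

\bibitem{T} G. Tarantello, On nonhomogeneous elliptic equations involving critical Sobolev exponent, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 9 (1992), 281--304.

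\bibitem{V} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, \emph{Appl. Math. Optim.} 12 (1984), 191--202.

\bibitem{YP} Y. Yang and K. Perera, $N$-Laplacian problems with critical Trudinger-Moser nonlinearities, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 16 (2016), 1123--1138.

\end{thebibliography}

\end{document}
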